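# Lott's vanishing theorem beyond Lipschitz conformal factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lott proved that a complete spin metric $g=\rho^{-2}h$ has no $L^2$ harmonic spinors if $h$ is smooth and $\rho$ is locally Lipschitz up to a nonempty boundary. We show that the regularity needed of $\rho$ depends on the dimension. In dimension 2, boundedness suffices, and no condition is needed if a boundary component is compact. In dimension 3, Hölder continuity of exponent $3/5$ suffices. In every dimension $n\ge4$, a modulus of continuity $\omega$ suffices if and only if $\int_0^1 ds/\omega(s)=\infty$. When this integral converges, we construct complete conformally flat metrics with infinite-dimensional $L^2$ kernel.

## 1. Introduction

Throughout, $(N,h)$ is a connected smooth Riemannian manifold of dimension $n\ge2$ with nonempty boundary. It need not be compact. Its interior $M$ is spin, $\rho\in C^\infty(M)$ is positive, and
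$$g=\rho^{-2}h\quad\text{is complete.}$$
We write $d=\operatorname{dist}_h(\cdot,\partial N)$, and $\operatorname{Ker}D_g$ for the $L^2$ kernel of the Dirac operator.

A *modulus* is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. It is *Osgood* if $\int_0^1ds/\omega(s)=\infty$. If $\rho$ extends continuously to $N$, completeness forces $\rho|_{\partial N}=0$. A local modulus of continuity $C\omega$ for $\rho$ therefore gives a local bound $\rho\le C\omega(d)$.

### Previous results

Lott [L, Theorem 1] proved that $\operatorname{Ker}D_g=0$ if $\rho$ extends to a locally Lipschitz function on $N$. When $4\mid n$, he deduced that $0$ lies in the essential spectrum [L, Corollary 1].

A. and S. Moroianu [MM, Theorem 2.1] removed the Lipschitz hypothesis when, near a boundary component, $h$ is a product and $\rho$ depends only on $d$. They assume that $\int_0 ds/\rho(s)=\infty$ and that the boundary Dirac operator is essentially self-adjoint. In that setting they exclude all real eigenvalues, and they do not need global completeness. Their proof separates variables. For general $h$ and $\rho$, I know of no improvement on Lott's theorem.

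### New results

**Theorem A.** *Assume one of the following.*

1. *$\rho\le\omega(d)$ near some point of $\partial N$, for an Osgood modulus $\omega$.*
2. *$n=3$, and $\rho\le Cd^{3/5}$ near some point of $\partial N$.*
3. *$n=2$, and $\rho$ is bounded near some point of $\partial N$.*
4. *$n=2$, and $\partial N$ has a compact component.*

*Then $\operatorname{Ker}D_g=0$, and $0$ lies in the essential spectrum of $D_g$.*

**Theorem B.** *Let $n\ge4$, and let $\omega$ be a modulus that is not Osgood. Let $N=[0,1]\times T^{n-1}$, with the standard flat metric $h$ and the trivial spin structure. There is a function $\rho$ on $N$, smooth and positive in the interior, such that*
$$|\rho(x)-\rho(x')|\le\omega(\operatorname{dist}_h(x,x')),$$
*the metric $g=\rho^{-2}h$ is complete, and $\dim\operatorname{Ker}D_g=\infty$.*

**Corollary.** *For $n\ge4$, Lott's theorem holds with "locally Lipschitz" replaced by "locally of modulus of continuity $O(\omega)$" if and only if $\omega$ is Osgood.*

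For example, $s\log(1/s)$ suffices and $s\log^{1+\varepsilon}(1/s)$ does not. Vanishing can thus fail for $n\ge4$ even when $\rho$ lies in every Hölder class $C^\alpha$, $\alpha<1$. By Theorem A this cannot happen for $n\le3$. Theorem B also shows that the radial hypothesis in [MM] cannot be dropped.

The vanishing in case 1 is a direct adaptation of Lott's argument; the new point there is its optimality. Cases 2–4 need a different mechanism, because the weighted $L^2$ bound no longer forces zero boundary values by itself. The spectral conclusion removes Lott's restriction $4\mid n$. I do not claim that $3/5$ is optimal, and smaller exponents in dimension 3 remain open.

### Method

Completeness forces currents that are quadratic in an $L^2$ harmonic spinor to have no flux through $\partial N$. In dimensions 2 and 3, such currents determine the length of the spinor. The three-dimensional currents are well known; see, for instance, [Li].

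In dimension 4 we find a fourth-order perturbation that lowers the functional $\int|u||Du|$, and we iterate the gain at smaller scales. This strategy follows Wolff's counterexamples for harmonic gradients [W]. The replacement step borrows the coated spheres of Hashin and Shtrikman [HS]. The use of Runge approximation together with barriers that force completeness goes back to Jorge and Xavier [JX].

## 2. Reduction, and cases 1, 3 and 4

We use unique continuation for harmonic spinors [A] and essential self-adjointness of $D_g$ on complete manifolds [GL]. We also use conformal covariance ([H]; [L, Proposition 1]): multiplication by $\rho^{-(n-1)/2}$ identifies $L^2$ harmonic spinors for $g$, on any open set, with spinors $\psi$ satisfying
$$D_h\psi=0,\qquad \int|\psi|^2\rho^{-1}\,d\mathrm{vol}_h<\infty. \tag{2.1}$$

**Proposition 1.** *Assume one of 1–4. If $B\subset M$ is compact and $\psi$ satisfies (2.1) on $M\setminus B$, then $\psi$ vanishes on a nonempty open set.*

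*Proof of Theorem A from Proposition 1.* Taking $B=\emptyset$ and using unique continuation gives $\operatorname{Ker}D_g=0$.

Suppose $0$ is not in the essential spectrum. Then $D_g$ is invertible. Let $f$ be a smooth spinor supported in a small closed coordinate ball $B$. The smooth spinor $D_g^{-1}f$ is harmonic on the connected set $M\setminus B$, so it vanishes there by Proposition 1 and unique continuation. Partitions of unity now give $\operatorname{supp}D_g^{-1}f\subset\operatorname{supp}f$ for every $f\in C_c^\infty$.

By Peetre's theorem [P], a linear operator on smooth sections that does not increase supports is locally a differential operator. But the composition of the elliptic operator $D_g$ with a nonzero differential operator has positive order, so it cannot be the identity. ∎

We now prove Proposition 1, always working away from $B$. Fix $o\in M$ and put
$$\chi_j=\max\{0,\min\{1,\,2-\operatorname{dist}_g(o,\cdot)/j\}\}.$$
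These Lipschitz functions have compact support in $M$, equal $1$ on any given compact set for large $j$, and satisfy $|d\chi_j|_h\le 1/(j\rho)$. Hence
$$\int|\psi|^2|d\chi_j|_h\,d\mathrm{vol}_h\longrightarrow0. \tag{2.2}$$

**Lemma 2** (Lott's argument). *Take a coordinate box $(y,t)$ about $p\in\partial N$ in which $M=\{t>0\}$. Suppose $\psi$ is harmonic and square integrable on this part of $M$, and $\int|\psi(y,t_j)|^2dy\to0$ for some $t_j\downarrow0$. Then $\psi=0$ near $p$.*

*Proof.* Extend $h$ smoothly across $t=0$, and extend $\psi$ by zero. Integrate by parts against a test spinor on $\{t>t_j\}$. The boundary term tends to $0$, so the extension is weakly harmonic, hence smooth. It vanishes for $t<0$, and unique continuation applies. ∎

**Case 1.** In Fermi coordinates, (2.1) gives
$$\int_0^\varepsilon\frac1{\omega(t)}\int|\psi(y,t)|^2dy\,dt<\infty .$$
Since $\omega$ is bounded near $0$ and Osgood, Lemma 2 applies.

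**Case 3.** Extend $h$ across the boundary, and take an isothermal coordinate $z$ on a small disc about the given point. Up to a smooth positive factor, each half-spinor component of $\psi$, or its conjugate, is a holomorphic function $F$ on the part of the disc in $M$. Since $\rho$ is bounded, $F^2\in L^1$. For a test function $\zeta$ on the disc, (2.2) gives
$$\int_M F^2\,\partial_{\bar z}\zeta=\lim_j\int\chi_jF^2\,\partial_{\bar z}\zeta=-\lim_j\int\zeta F^2\,\partial_{\bar z}\chi_j=0 .$$
So the extension of $F^2$ by zero is holomorphic on the disc, and $F=0$.

**Case 4.** A closed collar of the compact component is conformal to an annulus $\{a\le|z|\le1\}$, with that component at $|z|=1$. Now $F$ is defined up to sign, and $F^2$ is single valued. For $a<b<1$, $l\in\mathbb Z$ and large $j$, Stokes' theorem gives
$$\Big|\oint_{|z|=b}z^lF^2\,dz\Big|\le C\int_{b<|z|<1}|F|^2|\nabla\chi_j| .$$
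The right side tends to $0$ by (2.2). All Laurent coefficients of $F^2$ therefore vanish.

## 3. Dimension three

Let $e_1,e_2,e_3$ be the standard imaginary units of the quaternions $\mathbb H$. On $\mathbb R^3_+=\{(y,t):t>0\}$ put
$$D=e_1\partial_1+e_2\partial_2+e_3\partial_t .$$

**Proposition 3.** *Let $\varphi:\mathbb R^3_+\to\mathbb H$ be smooth with bounded support, and suppose*
$$\int t^{-3/5}|\varphi|^2<\infty,\qquad D\varphi\in L^2 .$$
*Suppose also that, for every bounded real Lipschitz function $f$ on $\mathbb R^3_+$,*
$$\int\bar\varphi\,(Df)\,\varphi=-2\int f\operatorname{Im}(\bar\varphi D\varphi). \tag{3.1}$$
*Then $\|\varphi(\cdot,t)\|_{L^2(\mathbb R^2)}\to0$ as $t\to0$.*

*Proof of case 2 from Proposition 3.* Take isothermal coordinates on $\partial N$ at the given point $p$, so that the boundary metric is $e^{2u(y)}dy^2$. Extend them to Fermi coordinates and put $t=e^{-u(y)}d$. Then $h=e^{2u}(dy^2+dt^2)+O(t)$. The Gram–Schmidt frame identifies spinors with $\mathbb H$-valued functions, and
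$$\pm e^uD_h=D+t\sum_lA_l\partial_l+A_0$$
with smooth coefficients.

By (2.1), $t^{-3/5}|\psi|^2$ is integrable near $p$. Interior elliptic estimates on balls of radius comparable to $t$ give $t\nabla\psi\in L^2$ near $p$. Let $\varphi$ be $\psi$ times a cutoff equal to $1$ near $p$. Then $\varphi$ satisfies both integrability hypotheses.

Writing $\partial_3=\partial_t$, we have the pointwise identity
$$\sum_l\partial_l(\bar\varphi e_l\varphi)=2\operatorname{Im}(\bar\varphi D\varphi).$$
Test it against $f\chi_j$ and use (2.2). This gives (3.1). Proposition 3 and Lemma 2 finish the proof. ∎

*Proof of Proposition 3.* The main task is to show that $\varphi$ has an $L^2$ boundary value. Constants may depend on $\varphi$.

**Step 1: comparison with a Poisson extension.** Put $F=-e_3D\varphi$ and take the unitary Fourier transform in $y$, with values in $\mathbb H\otimes\mathbb C$. Then
$$\partial_t\hat\varphi+A(\xi)\hat\varphi=\hat F,$$
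where $A(\xi)$ is Hermitian and $A(\xi)^2=|\xi|^2$. In particular $\gamma(\xi)=\lim_{t\downarrow0}\hat\varphi(\xi,t)$ exists. On the positive and negative eigenspaces of $A(\xi)$,
$$\hat\varphi_+(t)=e^{-t|\xi|}\gamma_++\int_0^te^{-(t-s)|\xi|}\hat F_+\,ds,\qquad
\hat\varphi_-(t)=-\int_t^\infty e^{-(s-t)|\xi|}\hat F_-\,ds .$$
The second formula gives
$$\hat\varphi_-(t)-e^{-t|\xi|}\gamma_-=\int_0^te^{-(s+t)|\xi|}\hat F_-\,ds-(1-e^{-2t|\xi|})\int_t^\infty e^{-(s-t)|\xi|}\hat F_-\,ds .$$
Define $\varphi_0$ by $\hat\varphi_0=e^{-t|\xi|}\gamma$, and put $d\mu=|\gamma|^2d\xi$. By Cauchy–Schwarz,
$$\|\varphi(\cdot,t)-\varphi_0(\cdot,t)\|_2^2\le2t\|F\|_2^2. \tag{3.2}$$
Hence $\int_0^1t^{-3/5}\|\varphi_0(\cdot,t)\|_2^2\,dt<\infty$, and so
$$\int(1+|\xi|)^{-2/5}d\mu<\infty. \tag{3.3}$$

**Step 2: an inequality at each scale.** For $0<r\le1$ and $z\in\mathbb R^2$ set
$$p_r(y)=\frac{e^{-|y|/r}}{2\pi r^2},\qquad f(y,t)=p_r(y-z)\,e^{-3t/(4r)},\qquad X=-Df .$$
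Convolution with $p_r$ has Fourier multiplier $(1+r^2|\xi|^2)^{-3/2}$. The function $X$ is purely imaginary, $|X|=\frac5{4r}f$, and $\int X=e_3$.

Define $c=c(z)$ by $e_3c=\int X\varphi$. Then $\int X(\varphi-c)=0$, so
$$\int\bar\varphi X\varphi=\bar ce_3c+\int\overline{(\varphi-c)}\,X\,(\varphi-c).$$
By (3.1),
$$|c(z)|^2\le\int|X||\varphi-c(z)|^2+2\int f|\varphi||D\varphi| .$$
Integrate in $z$. With $d\nu=|X|\,dy\,dt\,dz$, this gives
$$\|c\|_2^2\le\|\varphi-c\|_{L^2(\nu)}^2+C, \tag{3.4}$$
where $C$ is independent of $r$.

Let $\hat c_0=(1+r^2|\xi|^2)^{-3/2}\gamma$. By (3.2) and (3.3), $p_r*\varphi(\cdot,\delta)\to c_0$ in $L^2$ as $\delta\downarrow0$. Integrating by parts on $\{t>\delta\}$ and passing to the limit, we get
$$c=c_0-e_3\int fD\varphi .$$
Thus $\|c-c_0\|_2=O(r^{1/2})$. By (3.2), $\|\varphi-\varphi_0\|_{L^2(\nu)}=O(r^{1/2})$. By (3.3), both $\|c_0\|_2$ and $\|\varphi_0\|_{L^2(\nu)}$ are $O(r^{-1/5})$. The $z$-marginal of $\nu$ is $\frac53dz$.

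We may therefore replace $(c,\varphi)$ by $(c_0,\varphi_0)$ in (3.4), at the cost of changing $C$. Expanding the square and using Plancherel's theorem yields
$$\int\kappa(r|\xi|)\,d\mu(\xi)\ge-C\qquad(0<r\le1), \tag{3.5}$$
where
$$\kappa(s)=\frac5{3+8s}-\frac1{(1+s^2)^3}\Big(\frac{10}{3+4s}-\frac23\Big).$$

**Step 3: the sign of the multiplier.** We claim that
$$K(x):=\int_0^x\kappa(s)s^{-3/5}ds<0\qquad\text{for all }x>0 .$$
The sign of $\kappa$ is that of
$$15(3+4s)(1+s^2)^3-8(3-s)(3+8s).$$
This polynomial is convex on $[0,\infty)$, negative at $0$, and positive for large $s$. So $\kappa$ changes sign exactly once, and it suffices to show that $K(\infty)<0$. Euler's beta integral gives
$$\int_0^\infty\frac{5s^{-3/5}}{3+8s}ds=\frac53\Big(\frac38\Big)^{2/5}\frac{\pi}{\sin(2\pi/5)}<3.72,$$
$$M_0:=\int_0^\infty\frac{s^{-3/5}ds}{(1+s^2)^3}=\frac{9\pi}{25\sin(\pi/5)}>1.92,$$
$$M_1:=\int_0^\infty\frac{s^{2/5}ds}{(1+s^2)^3}=\frac{39\pi}{400\sin(3\pi/10)}<0.38 .$$
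In particular $M_1/M_0<1/5$. The function $\frac{10}{3+4s}-\frac23$ is convex and decreasing, and it exceeds $1.96$ at $s=1/5$. Jensen's inequality gives
$$K(\infty)<3.72-1.92\cdot1.96<0 .$$

**Step 4: conclusion.** Multiply (3.5) by $r^{-3/5}$ and integrate over $0<r<R\le1$. Fubini's theorem applies by (3.3), since $|\kappa(s)|\le C/(1+s)$. We obtain
$$\int\frac{-K(R|\xi|)}{(R|\xi|)^{2/5}}\,d\mu(\xi)\le C' .$$
The integrand is nonnegative. It tends to $5/2$ as $R\to0$, because $\kappa(0)=-1$. By Fatou's lemma, $\mu$ is finite.

By (3.2), $\varphi(\cdot,t)$ now converges in $L^2$ to some $\varphi_\partial$ as $t\to0$. In (3.1) take $f=\zeta(y)e^{-t/r}$, with $\zeta\in C_c^\infty(\mathbb R^2)$, and let $r\to0$. This gives $\int\zeta\,\bar\varphi_\partial e_3\varphi_\partial=0$ for every $\zeta$. Since $|\bar\varphi_\partial e_3\varphi_\partial|=|\varphi_\partial|^2$, we conclude that $\varphi_\partial=0$. ∎

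This completes the proof of Theorem A.

## 4. Barriers in dimension four

Identify $x=(t,y)\in\mathbb R^4$ with $t+\sum y_le_l\in\mathbb H$. From now on,
$$D=\partial_t+\sum_{l=1}^3e_l\partial_l,\qquad \bar D=\partial_t-\sum_{l=1}^3e_l\partial_l .$$
These operators commute with right multiplication by constants, and $D\bar D=\Delta$. Fundamental solutions of $\Delta$ and $D$ are
$$\Gamma(x)=-\frac1{4\pi^2|x|^2},\qquad E(x)=\bar D\Gamma(x)=\frac{\bar x}{2\pi^2|x|^4}.$$
The operators $\nabla_y$, $\operatorname{div}$ and $\operatorname{curl}$ act in $y$ only. Put
$$J(u)=\int|u|\,|Du| .$$

Our goal is Lemma 6, which gives a solution $\Phi$ and a cutoff $\chi$ for which the quantity in (2.2) is arbitrarily small.

### 4.1 A strict gain

**Lemma 4.** *There are a smooth $U:\mathbb R^4\to\mathbb H$, a quaternion $m\neq0$ and $\theta<1$ such that $U=1+Em$ outside a ball and $J(U)=\theta|m|$.*

*Proof.* For real $W\in C_c^\infty(\mathbb R^4)$ put
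$$\phi=\Gamma*W,\qquad Z=W\nabla_y\phi,\qquad Y=\Gamma*Z,$$
and define $H(W)=-\int Z\cdot\operatorname{curl}Y$. Explicitly,
$$H(W)=-\iint W(x)W(x')\det\big(\nabla_y\phi(x),\nabla_y\Gamma(x-x'),\nabla_y\phi(x')\big)\,dx\,dx' .$$

**Step 1: there is $W\ge0$ with $H(W)>0$.** Let $p_1,\dots,p_4$ be the vertices of a nondegenerate tetrahedron in $\{t=0\}$. Put
$$s_{ab}=|p_a-p_b|^{-4},\qquad V=\det(p_2-p_1,p_3-p_1,p_4-p_1)\ne0 .$$
Let $W_a\ge0$ be a smooth bump of integral $1$ near $p_a$. Then $H(\sum\alpha_aW_a)$ is a quartic polynomial in $\alpha_1,\dots,\alpha_4$.

For a permutation $(abcd)$ of $(1234)$,
$$\det(p_b-p_a,\;p_b-p_c,\;p_c-p_d)=\operatorname{sgn}(abcd)\,V .$$
As the bumps shrink to points, the coefficient of $\alpha_1\alpha_2\alpha_3\alpha_4$ therefore tends to
$$-\frac V{(2\pi^2)^3}\sum_{(abcd)\in S_4}\operatorname{sgn}(abcd)\,s_{ab}s_{bc}s_{cd}.$$
The sum is a nonzero polynomial in the six variables $s_{ab}$. Indeed, $s_{12}s_{23}s_{34}$ arises only from the orderings $1234$ and $4321$, and both are even. The edge lengths of nondegenerate tetrahedra fill an open subset of $\mathbb R^6$, so we can choose the tetrahedron to make the sum nonzero.

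For small bumps the quartic polynomial is then nonzero, so it is nonzero at some point with all $\alpha_a>0$. The reflection $y_1\mapsto-y_1$ changes the sign of $H$. We may therefore arrange $H(W)>0$.

**Step 2: the perturbation.** For this $W$ put
$$w_1=E*W=\partial_t\phi-\nabla_y\phi,\qquad w_2=E*(W\bar w_1),\qquad U=1+\varepsilon w_1+\varepsilon^2w_2 .$$
Then $DU=\varepsilon W(1+\varepsilon\bar w_1)$. Let $m=\int DU$. We have
$$U\,DU=\varepsilon W\big(|1+\varepsilon w_1|^2+O(\varepsilon^2)\big).$$
The real part is $\varepsilon W(1+O(\varepsilon))$, and the imaginary part is $O(\varepsilon^3)W$. Hence, for small $\varepsilon>0$,
$$J(U)=\int\operatorname{Re}(U\,DU)+O(\varepsilon^5). \tag{4.1}$$

Write $w=U-1=a+v$, with $a$ real and $v$ imaginary. Then
$$Dw=(\partial_ta-\operatorname{div}v)+(\partial_tv+\nabla_ya+\operatorname{curl}v),$$
and so
$$\operatorname{Re}(w\,Dw)=\tfrac12\partial_t(a^2-|v|^2)-\operatorname{div}(av)-v\cdot\operatorname{curl}v. \tag{4.2}$$
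The potentials used here are $O(|x|^{-2})$, and each derivative gains one power of $|x|^{-1}$. Integration by parts therefore produces no terms at infinity.

Since $w_2=\bar D\big(\Gamma*(W\partial_t\phi)+Y\big)$, the field $v$ equals $\varepsilon^2(\partial_t-\operatorname{curl})Y$ plus a $y$-gradient. Gradients do not contribute to $\int v\cdot\operatorname{curl}v$. Using $\operatorname{curl}^3=-\Delta_y\operatorname{curl}$ and $\Delta Y=Z$, we get
$$\int v\cdot\operatorname{curl}v=\varepsilon^4\int Y\cdot\operatorname{curl}(-\partial_t^2+\operatorname{curl}^2)Y=-\varepsilon^4\int Y\cdot\operatorname{curl}Z=\varepsilon^4H(W).$$
With (4.1) and (4.2), this gives
$$J(U)=\operatorname{Re}m-\varepsilon^4H(W)+O(\varepsilon^5)<|m|$$
for small $\varepsilon$. Fix such an $\varepsilon$.

Finally, outside a ball the remainder $U-1-Em$ is $O(|x|^{-4})$ and is annihilated by $D$. Cutting it off on $R<|x|<2R$ changes $J(U)$ by $O(R^{-1})$. The strict inequality persists for large $R$. ∎

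### 4.2 Iterating the gain

Let $T^3=\mathbb R^3/\mathbb Z^3$ and $\mathcal C=\mathbb R\times T^3$. Let $\mathcal A$ be the set of Lipschitz maps $u:\mathcal C\to\mathbb H$ that equal $0$ on a neighbourhood of $\{t\le1\}$ and $1$ on a neighbourhood of $\{t\ge2\}$.

**Lemma 5.** *There are smooth $u\in\mathcal A$ with $J(u)$ arbitrarily small.*

*Proof.* By mollification, the infimum of $J$ over $\mathcal A$ equals its infimum over the smooth elements. Fix $\theta'\in(\theta,1)$. Given a smooth $u\in\mathcal A$, it suffices to find $u'\in\mathcal A$ with $J(u')\le\frac{1+\theta'}2J(u)$.

Take a point of the open set $O=\{|u||Du|>0\}$, and use it as the origin of local coordinates. Put $q=u(0)$ and $f=Du(0)$. For small $R$, define $\lambda\in\mathbb H\setminus\{0\}$ and $U_R$ by
$$|\lambda|^2\lambda\,m\,q=|B_R|\,f,\qquad U_R(x)=U(\lambda^{-1}x)\,q,$$
where $|B_R|=\pi^2R^4/2$. Then $|\lambda|$ is a constant times $R^{4/3}$. Direct computation gives
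$$E(\lambda^{-1}x)=|\lambda|^2E(x)\lambda,\qquad DU_R(x)=|\lambda|^{-2}\lambda\,(DU)(\lambda^{-1}x)\,q .$$
For the second identity, write $D$ in the orthonormal basis $(\lambda/|\lambda|)\{1,e_1,e_2,e_3\}$. It follows that
$$J(U_R)=\theta|q||f||B_R|,\qquad\|DU_R\|_1=O(R^4),\qquad\|U_R\|_\infty=O(1).$$
Since $|\lambda|=o(R)$, for small $R$ we also have
$$U_R=q+E(x)|B_R|f=q+\tfrac14\bar xf\qquad\text{on }\partial B_R .$$

On $B_R$, replace $u$ by
$$\tilde u=u+U_R-q-\tfrac14\bar xf .$$
This agrees with $u$ on $\partial B_R$. Since $D\bar x=4$, we have $\tilde u=U_R+O(R)$ and $D\tilde u=DU_R+O(R)$ on $B_R$. For all sufficiently small $R$, therefore,
$$\int_{B_R}|\tilde u||D\tilde u|=\big(\theta|q||f|+O(R)\big)|B_R|\le\theta'\int_{B_R}|u||Du| .$$

By Vitali's covering theorem, finitely many disjoint closed balls of this kind, contained in $O$, carry at least half of $J(u)$. Making the replacement in each of them gives $u'$. ∎

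### 4.3 Passing to exact solutions

Below, frequencies lie in $2\pi\mathbb Z^3$. Fourier coefficients lie in $\mathbb H\otimes\mathbb C$, where the complex unit $i$ commutes with $\mathbb H$.

**Lemma 6.** *For every $\varepsilon>0$ there are a solution $\Phi:\mathcal C\to\mathbb H$ of $D\Phi=0$, given by a finite sum*
$$\Phi=1+\sum_{\xi\neq0}e^{-|\xi|t+i\xi\cdot y}\,\Phi_\xi,$$
*and a smooth $\chi:\mathcal C\to[0,1]$, equal to $0$ for $t\le0$ and to $1$ for $t\ge3$, such that*
$$\int_{\mathcal C}|\Phi|^2|\nabla\chi|<\varepsilon .$$

*Proof.* A fundamental solution of $D$ on $\mathcal C$ is
$$G=\bar D\Big(\max(t,0)-\sum_{\xi\ne0}\frac{e^{-|\xi||t|+i\xi\cdot y}}{2|\xi|}\Big).$$
The difference $G-E$ is smooth near $0$. The function $G$ tends exponentially, with all derivatives, to $0$ as $t\to-\infty$ and to $1$ as $t\to+\infty$.

By Lemma 5, choose a smooth $u\in\mathcal A$ and $\tau>0$ such that $f=Du$ satisfies
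$$\int(|u|+\tau)|f|<\varepsilon/8 .$$
We have $\int f=1$. Also $u=G*f$, since their difference is bounded, harmonic, and tends to $0$ as $t\to-\infty$.

**Step 1: point sources.** Let $\ell$ be the reciprocal of a large integer. Let $p$ range over the finitely many points of the grid of mesh $\ell$ in $\mathcal C$ where $f(p)\ne0$. Put
$$u_\ell(x)=\ell^4\sum_pG(x-p)f(p).$$
Let $B_p$ be the closed ball about $p$ whose radius $\delta_p$ is given by
$$2\pi^2\delta_p^3=\frac{\ell^4|f(p)|}{|u(p)|+\tau}.$$
Then $\delta_p=O(\ell^{4/3})$ uniformly, so the balls are disjoint for small $\ell$.

On $\partial B_p$, the term of $u_\ell$ with pole $p$ has norm $|u(p)|+\tau+O(\ell^4)$. The remaining terms sum to $u(p)+o(1)$, uniformly in $p$. Indeed, poles within distance $s$ of $p$ contribute $O(s)$, because $G=O(|x|^{-3})$ near $0$, and the other terms form a Riemann sum away from the singularity.

Thus $|u_\ell|\le2(|u(p)|+\tau)$ on $\partial B_p$ for small $\ell$. Since $\partial B_p$ has area $2\pi^2\delta_p^3$,
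$$\sum_p\int_{\partial B_p}|u_\ell|^2\le4\ell^4\sum_p(|u(p)|+\tau)|f(p)|<\varepsilon/2 .$$
As $\ell\to0$, we also have $u_\ell\to0$ uniformly on $\{t=1/2\}$, and $c_\ell:=\ell^4\sum_pf(p)\to1$.

Fix a small $\ell$, and put $v=u_\ell c_\ell^{-1}$ and $\Omega=\{t>1/2\}\setminus\bigcup_pB_p$. Then $v\to1$ as $t\to+\infty$, and $\int_{\partial\Omega}|v|^2<\varepsilon$. Smoothing the indicator function of $\Omega$ across $\partial\Omega$ gives $\chi_0:\mathcal C\to[0,1]$ with
$$\int|v|^2|\nabla\chi_0|<\varepsilon .$$
The function $\chi_0$ vanishes near the poles and near $\{t\le0\}$, and equals $1$ for $t\ge3$.

**Step 2: joining the poles to the exterior.** Join each pole to $\{t=0\}$ by a segment parallel to the $t$-axis. Multiply $\chi_0$ by a cutoff that vanishes within distance $s$ of these segments, equals $1$ beyond distance $2s$, and has gradient $O(1/s)$.

That gradient is supported in a set of volume $O(s^3)$, and $v$ is bounded on $\operatorname{supp}\chi_0$. So for small $s$ the product $\chi$ still satisfies $\int|v|^2|\nabla\chi|<\varepsilon$. With $\Sigma=\operatorname{supp}\chi$, all poles of $v$ lie in the component of $\mathcal C\setminus\Sigma$ that contains $\{t\le0\}$.

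**Step 3: Runge approximation.** Let $\Lambda$ be a continuous real linear functional on the Banach space $C_b(\Sigma;\mathbb H)$. Suppose it annihilates $G(\cdot-p)q$ for all $q\in\mathbb H$ and all $p\in\{t<-1\}$. The function $p\mapsto\Lambda(G(\cdot-p)q)$ is harmonic on $\mathcal C\setminus\Sigma$. It therefore vanishes on the component just described, so $\Lambda(v)=0$.

By the Hahn–Banach theorem, $v$ is a uniform limit on $\Sigma$ of finite sums $\sum G(\cdot-p)q_p$ with poles in $\{t<-1\}$. Each such sum is a bounded solution on $\{t\ge-1\}$. It thus has an expansion
$$c+\sum_{\xi\neq0}e^{-|\xi|t+i\xi\cdot y}c_\xi$$
that converges uniformly on $\{t\ge0\}$, and each term is annihilated by $D$. Since $\Sigma\supset\{t\ge3\}$, the constants $c$ tend to $1$.

Take a sufficiently close approximation, truncate its expansion at large $|\xi|$, and multiply on the right by $c^{-1}$. This gives $\Phi$. ∎

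## 5. Proof of Theorem B

First let $n=4$, so that $N=[0,1]\times T^3\subset\mathcal C$ and $d=\min(t,1-t)$. Let $\mathcal P$ be the real vector space of solutions $\psi:\mathcal C\to\mathbb H$ of $D\psi=0$ that are trigonometric polynomials in $y$.

For $\xi\neq0$ put
$$\Pi(\xi)=\frac12\Big(1+\frac i{|\xi|}\sum_l\xi_le_l\Big).$$
Left multiplication by $\Pi(\xi)$ is a nonzero projection. The mode $e^{-|\xi|t+i\xi\cdot y}c$ is a solution exactly when $\Pi(\xi)c=c$. In particular, $\mathcal P$ is infinite dimensional.

**Lemma 7.** *Let $\Phi$ be as in Lemma 6, and let $\psi\in\mathcal P$. For every large integer $L$ there is $\psi'\in\mathcal P$ with*
$$\sup_{x\in N}|\psi'(x)-\Phi(Lx)\psi(x)|\le C/L,$$
*where $C$ is independent of $L$. In particular, as $L\to\infty$, $\psi'\to\psi$ boundedly and pointwise on $M$.*

*Proof.* Write $\psi(0,y)=\sum_\eta e^{i\eta\cdot y}\psi_\eta$ and set
$$\psi'=\psi+\sum_{\xi\ne0}\sum_\eta e^{-|L\xi+\eta|t+i(L\xi+\eta)\cdot y}\,\Pi(L\xi+\eta)\Phi_\xi\psi_\eta .$$
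The finite sum is invariant under complex conjugation, so $\psi'\in\mathcal P$. We have
$$\Pi(L\xi+\eta)\Phi_\xi=\Phi_\xi+O(1/L),\qquad \big|e^{-|L\xi+\eta|t}-e^{-L|\xi|t}\big|\le Cte^{-Lt}\le C/L .$$
Hence $\psi'=\psi+(\Phi(Lx)-1)\psi(0,y)+O(1/L)$ on $N$. Replacing $\psi(0,y)$ by $\psi(t,y)$ costs another $O(te^{-Lt})=O(1/L)$. ∎

### Construction of the spinors

The involution $\iota(t,y)=(1-t,-y)$ exchanges the two boundary components and preserves $\mathcal P$. At step $k$ we use the coordinates $x^{(k)}=(t^{(k)},y^{(k)})$, equal to $x$ for even $k$ and to $\iota(x)$ for odd $k$.

Since $\omega$ is not Osgood, $1/\omega(d)$ is integrable on $N$. Moreover $\omega(s)/s\to\infty$ as $s\downarrow0$: this ratio is monotone by concavity, and if it were bounded then $\omega$ would be Osgood.

Choose an $L^2(N)$-orthonormal sequence in $\mathcal P$, and denote it by $\psi^\nu_{\nu-1}$, $\nu\ge1$. At step $k\ge1$ we construct $\psi_k^\nu$ for $\nu\le k$.

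By Lemma 6, choose $\Phi_k$, $\chi_k$ and a constant $\tau_k>0$ such that $b_k=|\nabla\chi_k|+\tau_k$ satisfies
$$\Big(\max_{\nu\le k}\sup_N|\psi^\nu_{k-1}|^2\Big)\int_{0<t<6}|\Phi_k|^2b_k<4^{-k}. \tag{5.1}$$
For an integer $L_k\ge12k$, define on $N$
$$r_k(x)=\frac1{L_k\,b_k(L_kx^{(k)})},\qquad w_k=\frac{\mathbf 1_{\{t^{(k)}<6/L_k\}}}{r_k}.$$
Obtain $\psi_k^\nu$ from $\psi^\nu_{k-1}$ by Lemma 7, using $\Phi_k$, $L_k$ and the coordinates $x^{(k)}$. We take $L_k$ so large that, for all $\nu\le k$,
$$\int_N|\psi^\nu_k|^2w_k<4^{-k}, \tag{5.2}$$
$$\int_N|\psi^\nu_k-\psi^\nu_{k-1}|^2\Big(1+\frac1{\omega(d)}+\sum_{l<k}w_l\Big)<16^{-k}, \tag{5.3}$$
$$r_k\text{ has modulus of continuity }\omega. \tag{5.4}$$

Each condition does hold for large $L_k$:

- For (5.2), rescaling and periodicity give $\int_N|\Phi_k(L_kx^{(k)})|^2w_k=\int_{0<t<6}|\Phi_k|^2b_k$, and $\int_Nw_k$ is independent of $L_k$. Now use (5.1) and Lemma 7.
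- For (5.3), the weight is integrable and independent of $L_k$, so dominated convergence applies.
- For (5.4), $r_k$ is $\Lambda_k$-Lipschitz with $\Lambda_k$ independent of $L_k$, and $0<r_k\le1/(L_k\tau_k)$. Choose $s_0>0$ with $\Lambda_ks\le\omega(s)$ for $s\le s_0$. It then suffices that $1/(L_k\tau_k)\le\omega(s_0)$.

By (5.3), $\psi_k^\nu$ converges in $L^2(N)$ as $k\to\infty$. The limit $\psi^\nu$ solves $D\psi^\nu=0$ and is smooth in $M$. Also
$$\sum_\nu\|\psi^\nu-\psi^\nu_{\nu-1}\|_2^2\le\sum_\nu\big(\tfrac43\,4^{-\nu}\big)^2<1 ,$$
so the $\psi^\nu$ are linearly independent over $\mathbb R$.

For $k\ge\nu$, (5.2) and (5.3) give
$$\|\psi^\nu\|_{L^2(w_k)}\le2^{-k}+\sum_{l>k}4^{-l}\le2^{1-k}.$$
The finitely many weights $w_k$ with $k<\nu$ are bounded. Using (5.3) once more for the weight $1/\omega(d)$, we conclude that
$$\int_N|\psi^\nu|^2\Big(\frac1{\omega(d)}+\sum_kw_k\Big)<\infty\qquad\text{for every }\nu. \tag{5.5}$$

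### Construction of the metric

Put
$$\rho_k=r_k+2\,\omega\big(\max\{t^{(k)}-3/L_k,\,0\}\big),\qquad \tilde\rho=\min\Big\{\omega(d),\ \inf_k\rho_k\Big\}.$$
By (5.4) and subadditivity of $\omega$, the function $\tilde\rho$ has modulus of continuity $3\omega$.

Where $t^{(k)}\ge6/L_k$, we have $\rho_k\ge2\omega(t^{(k)}/2)\ge\omega(d)$. So, locally in $M$, only finitely many $k$ affect the minimum. It follows that $\tilde\rho>0$ on $M$ and
$$\frac1{\tilde\rho}\le\frac1{\omega(d)}+\sum_kw_k. \tag{5.6}$$
Let $\beta_k(x)=\chi_k(L_kx^{(k)})$. Its gradient is supported where $\rho_k=r_k$, and $|\nabla\beta_k|\le1/r_k$. Hence
$$\tilde\rho\,|\nabla\beta_k|\le1. \tag{5.7}$$

To smooth $\tilde\rho$, extend it by zero to $\mathcal C$; this preserves its modulus. Take a locally finite, compactly supported smooth partition of unity $(\zeta_l)_{l\ge1}$ on $M$. Choose mollifications $\rho^{(l)}$ of $\tilde\rho$ with
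$$\|\rho^{(l)}-\tilde\rho\|_\infty\le\min\Big\{\tfrac12\min_{\operatorname{supp}\zeta_l}\tilde\rho,\ \frac{2^{-l}}{\operatorname{Lip}\zeta_l}\Big\},$$
and put $\rho=\sum_l\zeta_l\rho^{(l)}$. Then $\rho$ is smooth on $M$, and $\frac12\tilde\rho\le\rho\le\frac32\tilde\rho$. For $x,x'\in M$ at distance $s$,
$$\rho(x)-\rho(x')=\sum_l\zeta_l(x)\big(\rho^{(l)}(x)-\rho^{(l)}(x')\big)+\sum_l\big(\zeta_l(x)-\zeta_l(x')\big)\big(\rho^{(l)}(x')-\tilde\rho(x')\big).$$
This has absolute value at most $3\omega(s)+s\le C\omega(s)$. Thus $\rho$, extended by zero to $\partial N$, has modulus of continuity $C\omega$.

**Completeness.** Since $\rho$ is bounded, a Cauchy sequence $(x_a)$ for $g=\rho^{-2}h$ converges in $N$. Suppose its limit lies in $\{t=0\}$. Given $a$, choose a large even $k$ with $\beta_k(x_a)=1$. Then $\beta_k(x_b)\to0$ as $b\to\infty$. By (5.7), $\beta_k$ is $\frac32$-Lipschitz for $g$. Hence
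$$\liminf_{b\to\infty}\operatorname{dist}_g(x_a,x_b)\ge\tfrac23\qquad\text{for every }a,$$
which contradicts the Cauchy property. Odd $k$ exclude a limit in $\{t=1\}$ in the same way. So $g$ is complete.

By (5.5) and (5.6), $\int|\psi^\nu|^2/\rho<\infty$ for every $\nu$. Multiplying $\rho$ by a small constant gives it modulus $\omega$, and preserves both completeness and these integrability properties.

### Harmonic spinors in every dimension $n\ge4$

Pull $\rho$ and the $\psi^\nu$ back to $[0,1]\times T^3\times T^{n-4}$. The modulus of continuity, completeness, and finiteness of $\int|\psi^\nu|^2/\rho$ are preserved.

Let $\gamma_0,\dots,\gamma_{n-1}$ be the Clifford generators, with $\gamma_0$ corresponding to $t$. The operators $I_l=\gamma_0^{-1}\gamma_l$, $l=1,2,3$, are anticommuting orthogonal complex structures. The involution $I_1I_2I_3=-\gamma_0\gamma_1\gamma_2\gamma_3$ commutes with them and anticommutes with $\gamma_0$. It therefore has a unit eigenvector $\sigma$ with eigenvalue $-1$. The map
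$$\mathcal S\Big(q_0+\sum q_le_l\Big)=\Big(q_0+\sum q_lI_l\Big)\sigma$$
is a real linear isometric embedding of $\mathbb H$ in the spinor module, and $\mathcal S(e_lq)=I_l\mathcal S(q)$. Consequently
$$D_h(\mathcal S\psi^\nu)=\gamma_0\,\mathcal S(D\psi^\nu)=0 .$$
The spinors $\mathcal S\psi^\nu$ satisfy (2.1) and span an infinite-dimensional space. Hence $\dim\operatorname{Ker}D_g=\infty$. ∎
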